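\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs}
\usepackage[noend,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\algcol}{{\normalfont\textsc{MatroidColoring}}}
\newcommand{\algscan}{{\normalfont\textsc{VertexScan}}}

\begin{document}
\title{Short Proofs for Impartial Selection Under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mechanism that selects agents on the basis of their mutual nominations is impartial if no agent can change its own probability of being selected. Cembrano, Klimm, and Merino showed that, under a matroid constraint, an impartial mechanism can obtain $\frac12$ of the optimal score when each agent casts at most one weighted nomination. They also obtained $\frac13$ for simple graphic matroids with any number of unweighted nominations. We give short, self-contained proofs of both theorems. For the first, a greedy coloring replaces symmetric basis exchange and the matroid polytope. It gives the ratio $\frac{1}{d+1}$ for $d$ nominations per agent at no extra cost. For the second, a single random order of the vertices suffices, and the ratio is the probability that a given one of three vertices comes last.
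\end{abstract}

\maketitle

\section{Introduction}

When the reviewers of a set of proposals are also their authors, a reviewer may gain by withholding support from a rival. \emph{Impartial} mechanisms, introduced by Alon et al.~\cite{AFPT} and Holzman and Moulin~\cite{HM}, remove this incentive: the probability that an agent is selected does not depend on the scores it reports. The price is a loss in quality. A mechanism is \emph{$\alpha$-optimal} if the expected score of its choice is always at least $\alpha$ times that of the best feasible choice.

Cembrano, Klimm, and Merino~\cite{CKM} studied this trade-off when the selected set must satisfy a combinatorial constraint, such as a quota for each track of a conference. They observed that a random bipartition of the agents is $\frac14$-optimal for every downward-closed constraint, and they proved better ratios for particular classes. Their main result for general matroids \cite[Theorem~12]{CKM} is an impartial $\frac12$-optimal mechanism for instances in which each agent nominates at most one other. This ratio is best possible. Their other matroid result \cite[Theorem~15]{CKM} is an impartial $\frac13$-optimal mechanism for simple graphic matroids with binary scores. Each proof takes several pages.

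\subsection{Our Contribution and Techniques}

We reprove both theorems in full, using nothing about matroids beyond their axioms. Table~\ref{tab:results} lists the results. We do not revisit the results of~\cite{CKM} on knapsack constraints or on general independence systems.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllcc@{}}
\toprule
Constraint & Scores & Nominations per agent & Ratio in \cite{CKM} & Ratio here\\
\midrule
matroid & weighted & at most $1$ & $1/2$ & $1/2$ (Thm.~\ref{thm:matroid})\\
matroid & weighted & at most $2$ & $1/4$ & $1/3$ (Thm.~\ref{thm:matroid})\\
simple graphic matroid & binary & any number & $1/3$ & $1/3$ (Thm.~\ref{thm:graphic})\\
\bottomrule
\end{tabular}
\medskip
\caption{Approximation ratios of impartial mechanisms.}\label{tab:results}
\end{table}

For general matroids, we keep the selection probabilities of~\cite{CKM}. An agent is a \emph{candidate} if it belongs to the greedy basis once its own nominations are deleted, and each candidate is selected with probability $\frac12$. The difficulty is to realize these probabilities by a lottery over independent sets. In~\cite{CKM}, symmetric basis exchange is used to bound the union of the optimal bases of all single-element deletions. This bound is applied to every restriction of the matroid to verify the rank inequalities, and Edmonds' description of the matroid polytope then yields a lottery.

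We write the lottery down instead. We color the candidates with two colors, in order of decreasing score, so that each avoids the color of its nominee if the nominee is already colored. A color class cannot contain a circuit, since the lowest agent of that circuit would not be a candidate. So it suffices to toss a coin between the two classes. With $d$ nominations per agent, $d+1$ colors suffice. The case $d=2$ gives a partial answer to the question in~\cite{CKM} of beating $\frac14$ on matroids with more than one nomination per agent.

For graphic matroids, the mechanism of~\cite{CKM} draws one random order of the vertices and another of the edges. Its analysis loses a factor $\frac23$, found by conditioning on the best edge at each vertex, and a factor $\frac12$, found by induction over forests. We use only the order of the vertices, and we follow each nomination of an optimal edge separately. Linearity of expectation then gives $\frac13$ in one step, without conditioning or induction.

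\subsection{Related Work}

Selecting the agents that would win if their own votes were deleted goes back to Tamura and Ohseto~\cite{TO}. Kurokawa et al.~\cite{KLMP} and Cembrano, Fischer, and Klimm~\cite{CFK} used rules of this kind with several nominations per agent, and the matroid version is from~\cite{CKM}.

The closest work outside impartial selection is by Eden, Feldman, Mauras, and Mohan~\cite{EFMM}, on auctions with interdependent values. They define candidates in the analogous way, split them into $d+1$ independent sets, and serve one set at random. Their hypothesis bounds the number of bidders who can lower a given value, which corresponds to nominations received rather than cast. They obtain the split by verifying the rank condition of Edmonds' matroid partition theorem. Earlier, Eden, Goldner, and Zheng~\cite{EGZ} colored a graph of influences between bidders to bound the total allocation probability in a single-item auction. The step we add is that a greedy coloring of the nominations already splits the candidates into independent sets of the matroid.

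Korula and P\'al~\cite{KP} introduced, for the graphic secretary problem, the idea of orienting edges along a vertex order and letting each vertex pick one outgoing edge. The comparison with a rooted optimal forest also goes back to them, and both ideas appear in~\cite{CKM}. The rule applied at each vertex is the permutation mechanism of Fischer and Klimm~\cite{FK}, studied further by Bousquet, Norin, and Vetta~\cite{BNV} and run on the parts of a partition by Bjelde, Fischer, and Klimm~\cite{BFK}. We reprove the two properties of this rule that we need.

\section{Preliminaries}

Let $E$ be a finite set of agents with a fixed linear order for breaking ties. We write $S+e$ and $S-e$ for adding and removing one element. A \emph{matroid} $(E,\I)$ is given by a non-empty, downward-closed family $\I\subseteq 2^E$ of \emph{independent} sets with the \emph{augmentation property}: if $I,J\in\I$ and $|I|<|J|$, then $I+f\in\I$ for some $f\in J\setminus I$. A \emph{circuit} is a minimal set that is not independent. Thus a set is independent if and only if it contains no circuit.

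A \emph{score matrix} is a non-negative matrix $W=(w_{ef})_{e,f\in E}$ with zero diagonal. Agent $e$ \emph{nominates} $f$ if $w_{ef}>0$. The matrix is \emph{$d$-sparse} if each agent nominates at most $d$ agents, and \emph{binary} if its entries lie in $\{0,1\}$. The \emph{score} of $f$ is $\sigma_W(f)\coloneqq\sum_{e\in E}w_{ef}$, and the score of a set is the sum of the scores of its members. The matrix $W_{-e}$ arises from $W$ by setting row $e$ to zero.

A \emph{selection mechanism} maps each instance $(E,\I,W)$ of a given class to a random set $X\in\I$. It is \emph{impartial} if, for each matroid and each agent $e$, the probability that $e\in X$ depends on $W$ only through $W_{-e}$. It is \emph{$\alpha$-optimal} if $\EE[\sigma_W(X)]\geq\alpha\max_{I\in\I}\sigma_W(I)$ on every instance of the class.

Each score matrix ranks the agents. We say that $f$ is \emph{above $e$ in $W$} if $\sigma_W(f)>\sigma_W(e)$, or if the two scores are equal and $f$ precedes $e$ in the fixed order. An agent is \emph{blocked in $W$} if it is the lowest agent of some circuit in this ranking. The blocked agents are those that the greedy algorithm rejects. The following form of the optimality of that algorithm is textbook material~\cite{Oxley}, and we include a proof for completeness.

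\begin{lemma}\label{lem:greedy}
For every matroid and score matrix $W$, some independent set of maximum score contains no agent that is blocked in $W$.
\end{lemma}

\begin{proof}
Number the positions in the ranking from the top. Among the independent sets of maximum score, let $B$ have the least sum of positions. Suppose that $e\in B$ is the lowest agent of a circuit $C$. Augment $C-e$ from $B$ to an independent set $B'\subseteq B\cup C$ with $|B'|\geq|B|$. Then $e\notin B'$, so augmenting $B-e$ from $B'$ gives $f\in C\setminus B$ with $B-e+f\in\I$. Since $f$ is above $e$, this contradicts the choice of $B$.
\end{proof}

\section{Matroid Constraints}

The case $d=1$ of the following theorem is \cite[Theorem~12]{CKM}.

\begin{theorem}\label{thm:matroid}
For every integer $d\geq1$, matroid instances with $d$-sparse score matrices admit an impartial and $\frac1{d+1}$-optimal selection mechanism.
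\end{theorem}

The mechanism, \algcol, is given in Algorithm~\ref{alg:color}. The members of $S$ are the candidates and the sets $I_0,\dots,I_d$ are the color classes. An agent may influence which class it joins, but all classes are equally likely to be returned.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{a matroid $(E,\I)$ and a $d$-sparse score matrix $W$.}
\KwOut{a set in $\I$.}
$S\gets\{e\in E\mid e\text{ is not blocked in }W_{-e}\}$\;
$I_0,\dots,I_d\gets\emptyset$\;
\For{$e\in S$, from highest to lowest in $W$}{
  add $e$ to the first of $I_0,\dots,I_d$ that contains no agent nominated by $e$\;
}
\Return $I_j$ for a uniformly random $j\in\{0,\dots,d\}$\;
\caption{\algcol}\label{alg:color}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Deleting row $e$ lowers the scores of the nominees of $e$ and leaves all other scores, including that of $e$, unchanged. Hence, for $f\neq e$,
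\begin{equation}\label{eq:rank}
f\text{ is above }e\text{ in }W_{-e}\ \Longrightarrow\ f\text{ is above }e\text{ in }W,
\quad\text{and the converse holds if }w_{ef}=0.
\end{equation}

We first check that the output is independent. The $d+1$ classes are disjoint and each agent has at most $d$ nominees, so every candidate finds a class. Suppose that a class contains a circuit $C$, and let $e$ be the lowest agent of $C$ in $W$. The agents of $C-e$ were already in the class when $e$ joined it, so $e$ nominates none of them. By~\eqref{eq:rank}, they are all still above $e$ in $W_{-e}$. Thus $e$ is blocked in $W_{-e}$, contradicting $e\in S$.

For impartiality, note that $e$ is selected with probability $\frac1{d+1}$ if $e\in S$ and with probability $0$ otherwise. Whether $e\in S$ depends only on $W_{-e}$.

Finally, by~\eqref{eq:rank}, an agent $e$ that is blocked in $W_{-e}$ is also blocked in $W$. So $S$ contains the optimal set $B$ of Lemma~\ref{lem:greedy}, and the expected score is $\frac{1}{d+1}\sigma_W(S)\geq\frac{1}{d+1}\sigma_W(B)$.
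\end{proof}

For $d=1$, no impartial mechanism has a better ratio, even for selecting one of two agents~\cite{AFPT}.

Sparsity served only to find a coloring in which no candidate nominates a higher agent of its own class. If instead each agent \emph{receives} at most $d$ nominations, we get such a coloring by going through $S$ from lowest to highest and letting each agent avoid the classes of its nominators. Reading ``$e$ nominates $f$'' as ``zeroing the signal of $e$ lowers the value of $f$'', this also produces the partition needed in~\cite{EFMM}, without the matroid partition theorem.

\section{Graphic Matroid Constraints}

In a \emph{simple graphic matroid instance}, the agents are the edges of a given simple graph $(V,E)$ and the independent sets are its forests. The next theorem is \cite[Theorem~15]{CKM}.

\begin{theorem}\label{thm:graphic}
Simple graphic matroid instances with binary score matrices admit an impartial and $\frac13$-optimal selection mechanism.
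\end{theorem}

Given a linear order $<$ on $V$, we say that an edge $vu$ with $v<u$ is \emph{owned} by $v$. Its \emph{observed score} is
\begin{equation}\label{eq:observed}
x(vu)\coloneqq\sigma_W(vu)-\sum_{t>u\,:\,vt\in E}w_{vt,\,vu}.
\end{equation}
So all nominations of $vu$ count, except those cast by edges $vt$ with $t>u$. The mechanism, \algscan, is given in Algorithm~\ref{alg:scan}. Each vertex $v$ scans the edges it owns while holding one of them, $c_v$. A challenger has to match the held edge without the help of that edge's nomination.

\begin{algorithm}[ht]
\SetAlgoNoLine
\KwIn{a simple graph $(V,E)$ and a binary score matrix $W$.}
\KwOut{a forest.}
draw a linear order $<$ on $V$ uniformly at random\;
\For{each vertex $v$ that owns an edge}{
  let $e_1,\dots,e_k$ be the edges owned by $v$, in increasing order of their other endpoint\;
  $c_v\gets e_1$\;
  \For{$j=2,\dots,k$}{
    \lIf{$x(e_j)-w_{c_v,e_j}\geq x(c_v)$}{$c_v\gets e_j$}
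  }
}
\Return the set of the final edges $c_v$\;
\caption{\algscan}\label{alg:scan}
\end{algorithm}

The next lemma states the two known properties of this scan~\cite{FK,BNV}.

\begin{lemma}\label{lem:scan}
Fix the order $<$ and a vertex $v$ that owns the edges $e_1,\dots,e_k$, listed as in Algorithm~\ref{alg:scan}. At the end of the scan,
\begin{enumerate}
\item[(i)] $x(c_v)=\max_j x(e_j)$, and
\item[(ii)] for each $i$, whether $c_v=e_i$ does not depend on row $e_i$ of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e_j$ replaces the held edge $c$, then $x(e_j)\geq x(c)$. If it does not, then $x(e_j)<x(c)+1$, and so $x(e_j)\leq x(c)$ by integrality. This proves~(i).

By~\eqref{eq:observed}, row $e_i$ does not enter $x(e_1),\dots,x(e_i)$. It therefore has no effect on whether $e_i$ becomes the held edge. While $e_i$ is held, each test compares $x(e_i)$ with $x(e_j)-w_{e_i,e_j}$ for some $j>i$, and the nomination by $e_i$ cancels in this difference. Once replaced, $e_i$ never returns. This proves~(ii).
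\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
The earliest vertex of a cycle owns two edges of that cycle, while the output $X$ contains at most one edge of each owner. So $X$ is a forest. An edge can be selected only by its owner, so impartiality follows from Lemma~\ref{lem:scan}(ii).

For the ratio, let $F$ be a forest of maximum score and root each of its trees. Write each $e\in F$ as $v_eu_e$, where $u_e$ is the parent of $v_e$. The vertices $v_e$ are pairwise distinct. Let $Y_e\coloneqq x(e)$ if $v_e<u_e$, and $Y_e\coloneqq0$ otherwise. In the first case $v_e$ owns $e$, so by Lemma~\ref{lem:scan}(i) it selects an edge whose observed score, and hence whose score, is at least $Y_e$. Therefore
\[
\sigma_W(X)\geq\sum_{e\in F}Y_e .
\]

Now let $f$ be an edge that nominates $e\in F$. If $f$ is not incident to $v_e$, its nomination counts in $Y_e$ exactly when $v_e<u_e$, which has probability $\frac12$. Otherwise $f=v_et$, where $t\neq u_e$ because the graph is simple. The nomination then counts exactly when $u_e$ is the last of the three vertices $v_e,t,u_e$, which has probability $\frac13$. Summing over $f$ gives $\EE[Y_e]\geq\frac13\sigma_W(e)$, and summing over $e$ gives $\EE[\sigma_W(X)]\geq\frac13\sigma_W(F)$.
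\end{proof}

The wheel used in \cite[Proposition~19]{CKM} shows that this analysis is also tight. Take a hub $u$ and a rim $v_1,\dots,v_n$ with $n\geq3$ and $v_{n+1}=v_1$, and let each rim edge $v_jv_{j+1}$ nominate only the spoke $v_ju$. The spokes form a forest of score $n$. Vertex $v_j$ selects its spoke exactly when $u$ is the last of $v_j,v_{j+1},u$, and the hub selects at most one more spoke. The expected score is thus at most $\frac n3+1$.

\end{document}
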